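# Entropy contours of the quantum kicked rotor in an environment of finite capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The von Neumann entropy of the kicked rotor is determined in the semiclassical limit for an environment that applies one of finitely many weak perturbations at each kick. After an explicit delay, the entropy of a typical coherent state grows at the smaller of the local Lyapunov exponent and the Shannon entropy of one perturbation. Quantum and classical entropy contours therefore agree exactly where the environment supplies at least as much entropy as the map generates. The proof allows a mixed phase space.

## I. Introduction

Zurek and Paz conjectured that a weakly open chaotic system produces entropy at a rate fixed by its Lyapunov exponents [1]. Zarum and Sarkar tested this locally in phase space. They coupled the kicked rotor to two-state atoms and found numerically that contours of von Neumann entropy production resemble those of the classical exponent [2]. Further numerical and perturbative support is given in [3–6], and linear growth of entanglement at the Kolmogorov–Sinai rate has been proved for quadratic Hamiltonians [7]. Rigorous comparisons of noisy quantum and classical states beyond the Ehrenfest time require diffusion much stronger than $\hbar^{4/3}$, corresponding to kicks much larger than $\hbar^{2/3}$. That threshold is sharp in general [8].

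The environment of [2], like that of Schack and Caves [9], has finitely many outcomes per kick. Their Shannon entropy $H$ bounds the production rate. Alicki, Łoziński, Pakoński and Życzkowski observed such a ceiling numerically in a measured baker map [10]. It is not evident that either $H$ or the Lyapunov exponent $\lambda(x)$ is attained. Discrete kicks spread a state over a fractal rather than a smooth cloud, and different kick sequences might nearly cancel.

In this paper we prove that, for couplings of size $\hbar^\gamma$ with $\frac12\le\gamma<1$, the rate is exactly
$$h(x)=\min\{H,\lambda(x)\}.$$
The result holds for every finite set of perturbations and every nonzero kick strength. Its range includes couplings far below the threshold of [8]. We know of no earlier determination of this rate for discrete noise in a smooth nonlinear map.

Section II A introduces the classical response to a sequence of kicks. Section II B shows that different sequences cannot cancel too accurately, and Section II C computes the entropy of the response. Section III A describes the quantum model and Section III B states the main theorem, which is proved in Sections III C and III D. Section IV discusses its consequences and limits. All logarithms are natural.

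## II. Classical standard map

### A. Phase space description

On the unit torus let $f(q,p)=(q',p')$, where
$$p'=p-\Phi'(q),\qquad q'=q+p',\qquad \Phi=KV-\tfrac12bq^2,\qquad V=-\frac{\cos2\pi q}{4\pi^2}. \tag{1}$$
Here $K\neq0$ and $b$ is an integer. The standard map has $b=0$, and other values include perturbed cat maps. Fix $\Lambda\ge2$ bounding $\|Df^{\pm1}\|$.

We use three standard facts [11].

1. For almost every $x$ the exponent $\lambda(x)\ge0$ exists, and for each $\delta>0$,
$$\|Df^i(f^lx)\|\le C(x,\delta)\,e^{\lambda(x)|i|+\delta(|i|+|l|)}\qquad(i,l\in\mathbb Z). \tag{2}$$
2. Up to a null set, $\{\lambda>0\}$ is a countable union of ergodic components of positive area.
3. On each component, the conditional measures of area on unstable manifolds are absolutely continuous with respect to length.

In this section we fix a component $A$, with normalised area $\mu$ and exponent $\lambda>0$. Let $e(x)$ be a measurable unit vector in the unstable direction, and write
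$$Df^{-k}(x)e(x)=J_k(x)\,e(f^{-k}x).$$
Then $|J_k(x)|=e^{-\lambda k+o(|k|)}$ almost everywhere.

An extra unit kick at $y=(q,p)$ displaces it by $\nu(y)=(0,-V'(q))$. With $\omega$ the area form, put
$$a_k(x)=d(V\circ f^{-k})_x\,e(x)=\omega\big(Df^k(f^{-k}x)\,\nu(f^{-k}x),\,e(x)\big). \tag{3}$$
This is the displacement across the unstable direction caused by a kick $k$ steps earlier.

Let the $\xi_k$ be independent and identically distributed on a finite set $\mathcal A\subset\mathbb R$, with entropy $H$ and joint law $\mathbb P$. The response to these kicks is
$$Y_x^n=\sum_{k=0}^{n-1}\xi_ka_k(x),\qquad Y_x=\lim_{n\to\infty}Y^n_x.$$
It satisfies
$$Y_x=Y_x^n+J_n(x)Y', \tag{4}$$
where $Y'$ is independent of $Y^n_x$ and has the law of $Y_{f^{-n}x}$.

### B. Separation of kick sequences

We exclude cancellations by continuing the unstable manifold into the complex domain. The lift of (1) extends to an entire automorphism of $\mathbb C^2$.

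**Lemma 1.** For almost every $x\in A$ there are entire maps $w_l:\mathbb C\to\mathbb C^2$, $l\ge0$, real on the real axis, with
$$w_{l-1}=f\circ w_l,\qquad w_l(0)=f^{-l}x,\qquad w_0'(0)=e(x).$$
For constants $c,C>0$ depending on $x$,
$$|w_l(s)-w_l(0)|\le C|s|e^{-5\lambda l/6}\quad\text{when }|s|\le ce^{\lambda l/2}. \tag{5}$$

*Proof.* Lift the orbit to the plane, and let $R_i(u)=O(|u|^2)$ be the Taylor remainder of $f$ at $f^{-i}x$. For $l\ge l_0$ consider
$$u_l=s\,Df^{-l}(x)e(x)+\sum_{i>l}Df^{\,i-l-1}(f^{1-i}x)R_i(u_i),$$
with the norm $\|u\|=\sup_{l\ge l_0}e^{5\lambda l/6}|u_l|$.

The first term has norm at most $C|s|$. By (2), $\|Df^{i-l-1}(f^{1-i}x)\|\le Ce^{\lambda(i-l)+\lambda i/6}$. The sum therefore has norm at most $Ce^{-\lambda l_0/2}\|u\|^2$, with the corresponding Lipschitz bound. For $|s|\le ce^{\lambda l_0/2}$ the right side is a contraction of the ball of radius $2C|s|$, and its fixed point is holomorphic in $s$.

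The maps $w_l=f^{-l}x+u_l$ obey $w_{l-1}=f\circ w_l$. Use this relation to define them for $l<l_0$. By uniqueness, different choices of $l_0$ agree near $s=0$. Letting $l_0\to\infty$ gives entire maps. ∎

Let $Q_l$ be the position coordinate of $w_l$, and let $\Delta=\mathcal A-\mathcal A$. For $\sigma\in\Delta^{\mathbb N}$ define
$$F_\sigma(s)=\sum_{l\ge0}\sigma_l\,[\cos2\pi Q_l(s)-\cos2\pi Q_l(0)].$$
By (5), $F_\sigma$ is entire and depends continuously on $\sigma$, locally uniformly in $s$.

**Lemma 2.** If $\sigma_0\ne0$, then $F_\sigma$ is not identically zero.

*Proof.* Put $B(R)=\sup\{|\mathrm{Im}\,Q_l(s)|:l\ge1,\ |s|\le R\}$, which is finite by (5). Since $w_1=(Q_1,Q_1-Q_2)$ has nonzero derivative at $0$, the gradient estimate for harmonic functions gives $B(R)\ge cR$.

Suppose that $F_\sigma\equiv0$. On $|s|\le R$, with $R$ large, the terms with $l>C\log R$ have bounded sum. Hence
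$$|\cos2\pi Q_0|\le C(\log R)e^{2\pi B(R)},$$
and so $|\mathrm{Im}\,Q_0|\le CB(R)$. The equation of motion
$$Q_{l-1}-(2+b)Q_l+Q_{l+1}=-\frac K{2\pi}\sin2\pi Q_l$$
now gives $|\mathrm{Im}\sin2\pi Q_l|\le CB(R)$ on that disc, for every $l\ge1$. The Borel–Carathéodory inequality yields
$$\sinh2\pi B(r)\le1+\frac{Cr}{R-r}B(R)\qquad(r<R).$$

We finish with Borel's growth argument. There are arbitrarily large $r$ with $B(r+1/B(r))\le2B(r)$. Otherwise the iteration $r\mapsto r+1/B(r)$ would converge while $B$ diverged along it. For such $r$, take $R=r+1/B(r)$. Then $\sinh2\pi B(r)\le CB(r)^3$, which is impossible for large $r$. ∎

**Lemma 3.** For almost every $x\in A$ there is $C(x)<\infty$ such that
$$\Big|\sum_{k<n}\sigma_ka_k(x)\Big|\ge e^{-C(x)n}$$
for all $n\ge1$ and all $\sigma\in\Delta^n$ with $\sigma_0\neq0$.

*Proof.* Fix $x$ as in Lemma 1. The functions $F'_\sigma$ with $\sigma_0\ne0$ form a compact family that does not contain zero. By Rouché's theorem, the minimum modulus principle and compactness, there are $m,c>0$ such that each satisfies $|F_\sigma'(s)|\ge c\prod_i|s-s_i|$ on the unit disc, with at most $m$ factors. Thus, for small $\delta$,
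$$\big|\{s\in[-1,1]:|F'_\sigma(s)|<\delta\}\big|\le C\delta^{1/m}.$$

Take $\delta=(2|\Delta|)^{-mn}$ and sum over words of length $n$, padded with zeros. By the Borel–Cantelli lemma, almost every $s$ satisfies $|F'_\sigma(s)|\ge e^{-C(s)n}$ for all these words. The finitely many exceptions are absorbed in $C(s)$, because each $F'_\sigma$ has isolated zeros.

By (5), $w_0$ parametrises a piece of the unstable manifold of $x$ and covers a neighbourhood of $x$ in it. At $y=w_0(s)\in A$, (3) gives
$$|F'_\sigma(s)|=4\pi^2|w_0'(s)|\,\Big|\sum_k\sigma_ka_k(y)\Big|.$$
So, for almost every $x$, the points violating the lemma have zero length near $x$ in its unstable manifold. If they had positive area, absolute continuity would give them positive length near almost every one of their own points. They therefore have zero area. ∎

### C. Entropy of the response

**Theorem 1.** Divide the line into cells of length $e^{-\lambda n}$. Let $p_n(x,\xi)$ be the probability, for fixed $x$, of the cell containing the realised value of $Y_x^n$. Then
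$$-\frac1n\log p_n\longrightarrow h=\min\{H,\lambda\}$$
in $\mu\times\mathbb P$-probability.

The proof follows Hochman's method for self-similar measures [12]. Related extensions to random and dynamically driven measures appear in [13]. Here the coefficients vary along a nonuniformly hyperbolic orbit, so we give the argument in full.

Write $\mathcal H(Y;r)$ for the entropy of $\lfloor Y/r\rfloor$, and $\mathcal H(Y;r|r')=\mathcal H(Y;r)-\mathcal H(Y;r')$. The following elementary facts hold up to an absolute additive constant.

- Translating $Y$, or perturbing it by at most $r$, leaves $\mathcal H(Y;r)$ unchanged. So does rescaling $Y$ and $r$ together.
- For $r\le r'$, the quantity $\mathcal H(Y;r|r')$ lies in $[0,\log(r'/r)]$ and is concave in the law of $Y$. In particular, adding an independent variable does not decrease it.

For a measure $\tau$ and an integer $m$, set
$$u_i(\tau)=\frac{\mathcal H(\tau;2^{-i-m}|2^{-i})}{m\log2}\in[0,1].$$

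We use Hochman's inverse theorem [12, Theorem 2.7]. Given $\delta_1>0$ and $m$, there is $\delta_2>0$ with the following property. For large $N$ and probability measures $\tau,\theta$ on $[0,1]$, either
$$\mathcal H(\tau*\theta;2^{-N})\ge\mathcal H(\tau;2^{-N})+\delta_2N, \tag{6}$$
or all but $\delta_1N$ levels $i\le N$ are of one of two kinds.

- At the first kind, dyadic intervals of length $2^{-i}$ with total $\tau$-mass above $1-\delta_1$ split into their $2^m$ subintervals with conditional entropy above $(1-\delta_1)m\log2$.
- At the second kind, such intervals with total $\theta$-mass above $1-\delta_1$ split with conditional entropy below $\delta_1m\log2$.

The first kind has $u_i(\tau)>(1-\delta_1)^2$, and the second has $u_i(\theta)\le2\delta_1$. Summing over levels shows that (6) holds whenever
$$\#\{i\le N:u_i(\tau)>(1-\delta_1)^2\}\le\delta_1N\quad\text{and}\quad\mathcal H(\theta;2^{-N})\ge4\delta_1N. \tag{7}$$
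Dyadic rescaling extends this to measures on any fixed bounded interval.

*Proof of Theorem 1.*

*Step 1: a limiting rate exists.* Let $c_n(x)=\mathcal H(Y_x;|J_n(x)|)-\mathcal H(Y_x;1)$, so that $|c_n|\le Cn$. From (4),
$$c_{n+m}(x)-c_n(x)\ge\tilde c_m(f^{-n}x),\qquad \tilde c_m=c_m-C-Cm\,\mathbf 1_{\{|J_m|>1\}}.$$
Sum over $0\le n<N$. The left side sums to $mc_N+O(m^2)$. Birkhoff's theorem gives $\liminf c_N/N\ge m^{-1}\int\tilde c_m\,d\mu$ almost everywhere.

Since $\mu(|J_m|>1)\to0$, this lower limit is at least $h':=\limsup m^{-1}\int c_m\,d\mu$. The functions $c_N/N$ are uniformly bounded, so they converge to $h'$ in $L^1$. With $\beta=h'/\lambda$ we obtain, in $\mu$-probability,
$$\frac{\mathcal H(Y_x;r)}{\log(1/r)}\to\beta\quad(r\to0),\qquad \frac{\mathcal H(Y^n_x;e^{-\lambda n})}n\to h'. \tag{8}$$
The second limit uses $|Y_x-Y^n_x|\le e^{-\lambda n+o(n)}$. Clearly $h'\le h$. In Steps 2 and 3 we suppose that $h'<h$, so that $\beta<1$.

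*Step 2: few levels are nearly uniform.* We claim that, given $\delta>0$, every sufficiently large $m$ has the following property. With $\mu$-probability tending to one, $u_i(Y_x)>(1+\beta)/2$ for at most $\delta N$ levels $i\le N$.

Let $k(i)$ be the first $k$ with $|J_k(x)|\le2^{-i}$. Then $|J_{k(i)}|\ge2^{-i}/\Lambda$, the map $i\mapsto k(i)$ has bounded multiplicity, and $k(N)\le CN$ for large $N$. By (4),
$$m(\log2)\,u_i(Y_x)\ge\mathcal H(Y_{f^{-k(i)}x};2^{-m}|1)-C.$$
Fix $\delta'>0$. By (8), $u_i\ge\beta-\delta'$ unless $f^{-k(i)}x$ lies in a set $E_m$ with $\mu(E_m)\to0$. By Birkhoff's theorem, at most $C\mu(E_m)N+o(N)$ levels are exceptional.

The average of $u_i$ over $i\le N$ tends to $\beta$, again by (8). Hence the proportion of levels above $(1+\beta)/2$ is at most
$$\frac{2(\delta'+C\mu(E_m))}{1-\beta}+o(1).$$
This proves the claim.

*Step 3: a deficit is impossible.* Choose $C_0$ so that $\Gamma=\{C(x)\le C_0\}$, with $C(x)$ from Lemma 3, has measure close to one. Condition on those $\xi_k$ for which $f^{-k}x\notin\Gamma$. Two remaining words that first differ at position $k$ give values of $Y_x^n$ separated by at least $|J_k(x)|e^{-C_0n}$. For a suitable $C_1$ and all large $n$, Birkhoff's theorem therefore gives
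$$\mathcal H(Y_x^n;e^{-C_1n})\ge\big(H-\tfrac13(H-h')\big)n.$$

Put $N=\lceil2C_1n\rceil$ and $Z=Y_x^n/J_n(x)$, and let $\tau$ be the law of $Y'$ in (4). By (8) and invariance of $\mu$, with probability tending to one,
$$\mathcal H(Z;2^{-N}|1)\ge\tfrac12(H-h')n,\qquad \mathcal H(Z+Y';2^{-N}|1)=\mathcal H(\tau;2^{-N}|1)+o(n). \tag{9}$$
Both entropies in the second relation equal $\beta N\log2+o(n)$. For a fixed large $M$, the measure $\tau$ is also supported in $[-M,M]$ with $\mu$-probability at least $1/2$.

Let $\theta_I$ be the law of $Z$ conditioned on a unit interval $I$ with integer endpoints. Each has entropy at most $N\log2$ at scale $2^{-N}$. The first relation in (9) thus gives a constant $c>0$ such that the intervals with $\mathcal H(\theta_I;2^{-N})\ge cN$ have total weight at least $c$.

Choose $\delta_1$ with $4\delta_1<c$ and $(1-\delta_1)^2>(1+\beta)/2$. Choose $m$ from Step 2 with $\delta=\delta_1/2$. Then (7) holds for these intervals, and (6) gives a gain of $\delta_2N$ on each. The other intervals lose at most a constant. By concavity,
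$$\mathcal H(Z+Y';2^{-N}|1)\ge\mathcal H(\tau;2^{-N}|1)+c\delta_2N-O(1).$$
This contradicts (9), so $h'=h$.

*Step 4: individual cells.* A cell is at least as probable as any word that lands in it. Hence $-\log p_n\le Cn$ always, and $-\log p_n\le Hn+o(n)$ in probability. For fixed $x$ only $O(e^{\lambda n})$ cells are occupied, so also $-\log p_n\le\lambda n+o(n)$ in probability. By (8), the mean of $-n^{-1}\log p_n$ tends to $h$, the smaller of these two bounds. Convergence in probability follows. ∎

## III. Quantum kicked rotor

### A. Quantisation

Take a Hilbert space of even dimension $D$, with $2\pi\hbar=1/D$, and write $L=\log D$. The unperturbed evolution and the perturbations are
$$U=e^{-i\hat p^2/2\hbar}e^{-i\Phi(\hat q)/\hbar},\qquad W_\xi=e^{-i\varepsilon\xi V(\hat q)/\hbar}.$$
For a word $\xi=(\xi_1,\dots,\xi_n)$ put $U_\xi=W_{\xi_n}U\cdots W_{\xi_1}U$.

The model of [2] has $b=0$ and $\varepsilon\xi=\pm\alpha_j$. The sign is the state of an atom and $\alpha_j$ is one of $M+1$ coupling strengths. If these $2M+2$ values are distinct, $H$ is $\log2$ plus the entropy of the distribution of strengths.

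Let $|z\rangle$ be the periodised Gaussian coherent state at $z$. Its norm differs from one by an exponentially small amount, which does not affect any estimate below. For a measurable set $E$ define
$$T_E=D\int_E|z\rangle\langle z|\,dz.$$
The whole torus gives the identity, so $0\le T_E\le1$. The associated measurement has the Husimi density $D\langle z|\rho|z\rangle$. For $v\in D^{-1}\mathbb Z^2$, the phase space translation $\tau_v$ sends $|z\rangle$ to $|z+v\rangle$, up to a phase.

### B. Von Neumann entropy contours

The state after $n$ kicks and its entropy are
$$\rho_n^x=\mathbb E\,U_\xi|x\rangle\langle x|U_\xi^*,\qquad S_n(x)=-\mathrm{Tr}\,\rho^x_n\log\rho^x_n.$$

**Theorem 2.** Let $\varepsilon=D^{-\gamma+o(1)}$ with $\frac12\le\gamma<1$, and let $n/\log D\to t<\infty$. Put
$$h(x)=\min\{H,\lambda(x)\},\qquad t_0(x)=\frac{\gamma-\frac12}{\lambda(x)},\qquad t_1(x)=\frac{\gamma+\frac12}{\lambda(x)}.$$
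Then
$$\frac{S_n(x)}{\log D}\longrightarrow\min\big\{1,\ h(x)\,(t-t_0(x))_+\big\} \tag{10}$$
in Lebesgue measure on the set of $x$ for which $t\le t_1(x)$ or $H\ge\lambda(x)$. The limit is zero where $\lambda(x)=0$.

At the remaining points, $S_n(x)/\log D$ lies between $H/\lambda(x)$ and the right side of (10), up to an error tending to zero in measure.

The proof runs the last part of the evolution backwards without noise and then makes a Husimi measurement. The outcome confines the state to a small area, which bounds the entropy from above. It also reveals the response $Y$ to the most recent kicks, which bounds the entropy from below.

### C. Transport of coherent states

It suffices to treat one set $A$, either an ergodic component with $\lambda>0$ or the set $\{\lambda=0\}$ if that has positive area. Fix
$$0<\kappa<\frac{1-\gamma}4,\qquad 0<\eta<\frac\kappa{100},\qquad r=D^{-1/2+\eta}.$$
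We let $D\to\infty$, then $\eta\to0$, then $\kappa\to0$. All times below are at most $\bar tL$, for a fixed $\bar t$ depending on $t$ and $\lambda$. A quantity is *negligible* if it is $O(D^{-N})$ for every $N$.

Let $G$ consist of those $y\in A$ for which, whenever $|i|,|l|\le\bar tL$,
$$\|Df^i(f^ly)\|\le D^\eta e^{\lambda|i|},\qquad D^{-\eta}\le e^{-\lambda i}|Df^i(y)e(y)|\le D^\eta. \tag{11}$$
The second condition is omitted if $\lambda=0$. By Section II A, the area of $A\setminus G$ tends to zero.

An $r$-pseudo-orbit is a sequence with $\mathrm{dist}(z_{i+1},fz_i)\le r$. Let $\Sigma_i(x)$ be the set of endpoints of those of length $i$ that start within $r$ of $x$. The next two lemmas are forms of standard wave packet estimates; compare [14].

**Lemma 4.** If $\tilde U$ is a product of $i$ factors $W_\xi U$ or $U$, then $\langle z|\tilde U|x\rangle$ is uniformly negligible for $z\notin\Sigma_i(x)$. The same holds for $U^{-i}$, with $f^{-1}$ in place of $f$.

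*Proof.* Consider a kick between two Gaussian packets on the line. Integration by parts bounds its matrix element by $C_N(1+d/\sqrt\hbar)^{-N}$, where $d$ is the distance from the final centre to the classical image of the initial one. Free motion obeys the same bound in the momentum representation. These bounds survive periodisation and composition of the factors in one step. The perturbation shifts the image by $O(\varepsilon)=o(r)$, which proves the case $i=1$.

Consequently $\langle z|W_\xi U\,T_{\Sigma_{i-1}}$ has negligible norm for $z\notin\Sigma_i$, and so does $T_{\Sigma_i^c}W_\xi U\,T_{\Sigma_{i-1}}$. Insert $1=T_{\Sigma_{i-1}}+T_{\Sigma_{i-1}^c}$ before each step. The norm of $T_{\Sigma_i^c}\tilde U|x\rangle$ then increases by a negligible amount per step, and there are $O(L)$ steps. The same insertion gives the pointwise bound. ∎

**Lemma 5.** Let $y\in G$, and let $(z_i)_{i\le g}$ be a $\Lambda r$-pseudo-orbit of $f^{\pm1}$ with $z_0=y+u$. If $R=\max(|u|,r)$ satisfies $D^{4\eta}R^2e^{\lambda g}\le r$, then
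$$|z_i-f^{\pm i}y-Df^{\pm i}(y)u|\le D^{2\eta}re^{\lambda i}\qquad(i\le g).$$

*Proof.* By induction, $|z_l-f^{\pm l}y|\le2D^{2\eta}Re^{\lambda l}$ for $l<i$. The error in the linearised equation at step $l$ is therefore $O(r+D^{4\eta}R^2e^{2\lambda l})=O(re^{\lambda l})$. By (11) it is amplified by at most $D^\eta e^{\lambda(i-l)}$. Sum over $l$ and use $L=o(D^\eta)$. ∎

An echo acts on a narrow packet as the displacement predicted by classical perturbation theory. This picture is familiar from fidelity decay [15]. We need the following quantitative version.

**Lemma 6.** Suppose that $\varepsilon e^{2\lambda m}\le D^{-\kappa}$. For $y\in G$ and $\xi\in\mathcal A^m$, put
$$d=\varepsilon\sum_{i=1}^m\xi_i\,Df^i(y)^{-1}\nu(f^iy). \tag{12}$$
There are a phase $\vartheta$ and a point $z$ with $|z-y+d|\le r$ such that
$$\|U_\xi^*U^m|y\rangle-e^{i\vartheta}|z\rangle\|=o(1),$$
uniformly in $y$ and $\xi$.

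*Proof.* Write $y_i=f^iy$, with position $q_i$, and $\varphi_i=U^i|y\rangle$. Since $\varepsilon\ge1/D$, we have $e^{\lambda m}\le D^{(1-\kappa)/2}$. By Lemmas 4 and 5, $\varphi_i$ is negligible at positions further than $\ell_i=D^{3\eta}re^{\lambda i}$ from $q_i$.

Set $v_m=0$, and let $v_{i-1}$ be a lattice vector within $O(1/D)$ of
$$Df(y_{i-1})^{-1}\big(v_i-\varepsilon\xi_i\nu(y_i)\big).$$
By (11), $|v_i|\le\varepsilon D^{2\eta}e^{\lambda(m-i)}$ and $|v_0+d|\le r$. We compare $U^*W_{\xi_i}^*\tau_{v_i}\varphi_i$ with $\tau_{v_{i-1}}\varphi_{i-1}$.

Free motion transports lattice translations exactly. For the two kicks we use $\tau_v^*F(\hat q)\tau_v=F(\hat q+v_q)$ and the following expansions. On $|q-q_*|\le\ell$,
$$\varepsilon V(q+v_q)=\text{const}+\varepsilon V'(q_*)q+O\big(\varepsilon\ell(\ell+|v|)\big),$$
$$\Phi(q+v_q)-\Phi(q)=\text{const}+\Phi''(q_*)v_q\,q+O\big(|v|\ell(\ell+|v|)\big).$$
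Take $q_*=q_i$ in the first and $q_*=q_{i-1}$ in the second. The linear terms generate exactly the momentum translations in the recursion for $v_i$. Rounding these to the lattice changes the phase by $O(\ell_i)$, apart from a constant.

Up to a phase, the two vectors therefore differ by
$$O\big(D(|v_i|+\varepsilon)\ell_i(\ell_i+|v_i|)+\ell_i\big)=O\big(D^{10\eta}\varepsilon e^{2\lambda m}+D^{4\eta-\kappa/2}\big).$$
The sum over $m=O(L)$ steps is $o(1)$. Take $z=y+v_0$. ∎

The set $A$ is only measurable, so we must also show that the quantum evolution does not leave it.

**Lemma 7.** If $\tilde U$ is a product of $O(L)$ factors $W_\xi U$ followed by $O(L)$ factors $U^{-1}$, then
$$\mathrm{Tr}(T_{A^c}\tilde UT_A\tilde U^*)=o(D),$$
uniformly in the word.

*Proof.* First take a block $B$ of $l\le L/(4\log\Lambda)$ factors of one type, allowing $l=0$. By Lemma 4, the Husimi measure of $B|x\rangle$ concentrates within $o(1)$ of $f^{\pm l}x$. For continuous $\phi$, invariance of $A$ gives
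$$\int_A dx\int dz\;\phi(z)\,D|\langle z|B|x\rangle|^2=\int_A\phi+o(1).$$
The $z$-marginal has density at most $1+o(1)$. Approximating $\mathbf 1_{A^c}$ in $L^1$ by continuous functions proves the lemma for $B$.

For $0\le\varrho\le1$, inserting $1=T_A+T_{A^c}$ gives the Hilbert–Schmidt bound
$$\|T_{A^c}^{1/2}B\varrho^{1/2}\|_2\le\|T_{A^c}^{1/2}BT_A^{1/2}\|_2+\|T_{A^c}^{1/2}\varrho^{1/2}\|_2.$$
Start from $\varrho=T_A$ and iterate over the bounded number of blocks in $\tilde U$. ∎

### D. Entropy production

For $\lambda>0$ put
$$n_0=\lfloor(\gamma-\tfrac12)L/\lambda\rfloor,\qquad j=\lfloor\kappa L/\lambda\rfloor.$$
Then $\varepsilon e^{\lambda n_0}=D^{-1/2+o(1)}$, and Lemma 6 applies for all $m\le n_0+j$.

Split a time $n$ as $k+m$, with $\lambda k\le(1-5\kappa)L$, and let $g=\lceil k/2\rceil$. We consider two cases.

- **(i)** $m\le n_0$. Set $d_\zeta=0$. For $\lambda=0$ this case means $k=0$ and any $m\le\bar tL$.
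- **(ii)** $m=n_0+j$. Let $\zeta$ be the last $j$ kicks. Form the sum (12) from the last $m$ kicks, and let $d_\zeta(y)$ be its part with $i>n_0$.

In both cases, (11) shows that the omitted terms of (12) total at most $D^{2\eta}r$. In case (ii), $|d_\zeta|\le D^{2\eta}re^{\lambda j}$.

Choose $x$ uniformly in $A$, choose $\xi$ according to $\mathbb P$, and let $y$ be the outcome of a Husimi measurement on $U^{-m}U_\xi|x\rangle$. For every fixed $\xi$, the state averaged over $x$ is at most $C/D$. It follows that
$$\text{the law of }(\xi,y)\text{ is at most }C\,\mathbb P\times\text{area}. \tag{13}$$

**Lemma 8.** With probability $1-o(1)$, both $x$ and $y$ lie in $G$, and
$$\mathrm{dist}\big(f^{-g}y-Df^{-g}(y)d_\zeta(y),\ f^{k-g}x\big)\le D^{4\eta}re^{\lambda g}. \tag{14}$$

*Proof.* Membership of $G$ follows from Lemma 7 and (13). Let $\varphi$ be the state after the first $k$ kicks. Apply Lemma 6 to the last $m$ kicks. For $y\in G$, the amplitude of the outcome $y$ is, up to a phase,
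$$\langle z|\varphi\rangle+\langle\chi|\varphi\rangle.$$
Here $z$ and $\chi$ depend on $y$ and those kicks, but not on $x$, and $\|\chi\|=o(1)$.

Averaging over $x$ bounds $D|\langle\chi|\varphi\rangle|^2$ by $C\|\chi\|^2$. By Lemma 4, the first term is negligible unless $z\in\Sigma_k(x)$. Thus, with probability $1-o(1)$, an $r$-pseudo-orbit of length $k$ runs from within $r$ of $x$ to a point
$$z=y-d_\zeta(y)+O(D^{2\eta}r).$$

Apply Lemma 5 to its first $k-g$ steps, forwards from $x$, and to its last $g$ steps, backwards from $y$. The hypotheses hold because $re^{\lambda g}=O(D^{\eta-\kappa/2})$ and, in case (ii), $re^{\lambda(g+2j)}=O(D^{\eta-\kappa/2})$. Comparing the two descriptions of the middle point gives (14). ∎

*Proof of Theorem 2.* Each estimate below holds outside a set of $x\in A$ whose area tends to zero.

*Upper bound.* Use case (i), with $m=\min(n,n_0)$ and $k=(n-n_0)_+$. For $\lambda=0$ take $m=n$. Suppose first that $\lambda k\le(1-5\kappa)L$.

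By (14), the Husimi measure of $U^{-m}\rho_n^xU^m$ gives mass $1-o(1)$ to a set $E$, the image under $f^g$ of a disc of radius $D^{4\eta}re^{\lambda g}$. Since $f$ preserves area,
$$\mathrm{Tr}\,T_E\le CD^{10\eta}e^{\lambda k}.$$
The spectral projection of $T_E$ onto $[\frac12,1]$ has rank at most $2\,\mathrm{Tr}\,T_E$ and probability $1-o(1)$ in this state. Hence
$$S_n\le\lambda k+11\eta L.$$
This settles $\lambda=0$, and for $\lambda>0$ it gives $S_{n_0}\le11\eta L$.

For larger $k$ we use $S_n\le L$. Each kick mixes unitary images of the state with weights of entropy $H$, so $0\le S_{i+1}-S_i\le H$. Together these bounds give
$$S_n\le\min\{L,\ h(n-n_0)_+\}+(5\kappa+11\eta)L. \tag{15}$$

*Lower bound.* Use case (ii), and consider the block ending at $n'=k+n_0+j$. The state $\rho^x_{n'}$ is the average over $\zeta$ of unitary images of $\rho^x_{n'-j}$. Holevo's bound [16] states that the mutual information between the label of an ensemble and a measurement outcome is at most the entropy of the mean state minus the mean entropy. For each fixed $x$ it gives
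$$S_{n'}-S_{n'-j}\ge I(\zeta;y). \tag{16}$$

List $\zeta$ in reverse order, and write $Y(\zeta)$ for the corresponding value of $Y^j_{f^my}$. By (3) and (12),
$$\omega(d_\zeta(y),e(y))=\pm\varepsilon\,|Df^m(y)e(y)|\,Y(\zeta), \tag{17}$$
with a sign independent of $\zeta$.

Call $(\zeta,y)$ *accepted* if $y\in G$, (14) holds, and the cell of length $e^{-\lambda j}$ containing $Y(\zeta)$ has probability at most $D^\eta e^{-hj}$. Theorem 1, (13) and Lemma 8 show that acceptance has probability $1-o(1)$.

Now suppose that $\zeta$ and $\zeta'$ are accepted with the same $x$ and $y$. The displacements in (14) are $o(1)$, so we may subtract them in the plane:
$$|Df^{-g}(y)(d_\zeta-d_{\zeta'})|\le2D^{4\eta}re^{\lambda g}.$$
Pair this vector with $Df^{-g}(y)e(y)$, whose length is at most $D^\eta e^{-\lambda g}$. Invariance of $\omega$ gives
$$|\omega(d_\zeta-d_{\zeta'},e(y))|\le2D^{5\eta}r.$$
On the other hand, $\varepsilon|Df^m(y)e(y)|\ge D^{-1/2-2\eta}e^{\lambda j}$. By (17),
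$$|Y(\zeta)-Y(\zeta')|\le2D^{8\eta}e^{-\lambda j}.$$

For each $y$, the accepted words therefore occupy $O(D^{8\eta})$ cells, each of probability at most $D^\eta e^{-hj}$. If $\zeta$ and $y$ were drawn independently from their marginals, acceptance would have probability at most $D^{10\eta}e^{-hj}$.

Mutual information is the relative entropy of the joint law with respect to the product of its marginals. Restricting both laws to the event of acceptance and its complement can only decrease it. Hence
$$I(\zeta;y)\ge(1-o(1))(hj-10\eta L)-\log2\ge hj-11\eta L.$$

Insert this in (16), and sum over $k=0,j,2j,\dots$ with $k+j\le n-n_0$ and $\lambda k\le(1-5\kappa)L$. There are at most $2/\kappa$ blocks, so the exceptional sets still have total area $o(1)$. Since $S_n$ is nondecreasing,
$$S_n\ge h\min\{(n-n_0)_+,\ L/\lambda\}-(5\kappa+22\eta/\kappa)L. \tag{18}$$

Divide (15) and (18) by $L$ and take the limits in the stated order. The two bounds coincide if $t\le t_1$ or $h=\lambda$. Otherwise they are the bounds in the last sentence of the theorem. Taking the countable union over the sets $A$ completes the proof. ∎

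## IV. Discussion

### A. Quantum-classical correspondence

Between the times $t_0\log D$ and $t_1\log D$, the quantum contour map is the classical one cut off at height $H$. The Zurek–Paz rate therefore holds at a typical chaotic point if and only if $H\ge\lambda(x)$. No excess of environmental entropy is needed, and the individual coupling values do not affect the slope. For $H>0$ and $\gamma>\frac12$, the delay $t_0$ still measures $\lambda(x)$ where the slope does not.

For the standard map with $|K|\le4$, which covers the values studied in [2], we have $\|Df\|^2\le43$. Hence $\lambda<\log8$ everywhere, and three bits per kick suffice to reproduce the whole classical contour map. In that case (10) describes the entropy at all logarithmic times, including saturation.

The other regime also occurs. For $b=1$ and small $K\ne0$ the map is Anosov, with exponent close to $\log\frac{3+\sqrt5}2>\log2$. One atom per kick, at a fixed coupling, then produces exactly one bit per kick to leading order.

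For the standard map itself, recent preprints prove positive metric entropy at large $K$ [17,18]. The second shows that, for each $c<1$, the set $\{\lambda<c\log K\}$ has area $O(1/\log K)$. With that result, any fixed finite environment gives the rate $H$ on all but a small fraction of phase space once $K$ is large. Theorem 2 does not depend on these preprints.

### B. Conclusion

We have proved a quantitative form of the correspondence observed in [2], retaining its finite environment, and have identified when the correspondence fails. Complex growth along unstable manifolds prevents kick sequences from cancelling. Their response then has the largest possible entropy, and an echo measurement recovers that entropy from the quantum state.

The theorem is asymptotic. It concerns Gaussian coherent states and slopes over intervals proportional to $\log D$. The plots in [2] use Harper coherent states and maximal one-step increments, with $D=256$ and a coupling below $1/D$. We make no numerical claim about those parameters.

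Three questions are not settled here: the crossover at $\varepsilon\sim\hbar$, stronger couplings with $\gamma<\frac12$, and whether growth at rate $H<\lambda$ continues beyond $t_1\log D$ until saturation.
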